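# The Exact Cost of Best-Arm Identification at Fixed Risk with Many Arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The instance-dependent sample complexity of best-arm identification is known exactly when the risk $\delta$ tends to $0$, and up to constant factors when $\delta$ is fixed. We determine it exactly for every fixed $\delta\in(0,1)$ when the number $K$ of arms is large, the cost is spread over many arms, and the best arm is not isolated. It equals $(1+o(1))KV$, where $V$ is the value of an optimal stopping problem for a single arm. One strategy attains this value without knowing the means. The result covers exact and $\varepsilon$-approximate identification, in Gaussian and non-Gaussian models. We also solve the worst-case problem in closed form: the minimax simple regret after $T$ observations of unit-variance Gaussian arms is $(1+o(1))\sqrt{K/(eT)}$ as $K$ and $T/K$ grow. It is attained by an index strategy that does not know $T$.

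## 1 Introduction

Screening compounds, web designs or simulation settings means comparing many options from noisy measurements, at a conventional risk such as 5%. The usual model is a bandit with $K$ arms. In each round an agent chooses an arm $a\in[K]$ and observes an independent draw from its distribution, whose mean $\mu_a$ is unknown. We write $\mu_{(1)}\ge\dots\ge\mu_{(K)}$ for the ordered means.

A strategy has a possibly randomized sampling rule, a stopping time $\tau$ and a recommendation $\hat a$. Given $\varepsilon\ge0$ and $\delta\in(0,1)$, it is *$(\varepsilon,\delta)$-correct* if
$$\mathbb P(\tau<\infty,\ \mu_{\hat a}<\mu_{(1)}-\varepsilon)\le\delta$$
for every bandit of the model (with a unique best arm when $\varepsilon=0$). Following Chen and Li (2016), the *sample complexity* $\mathcal L$ of a bandit is the infimum over correct strategies of $\mathbb E[\tau]$, averaged over the $K!$ labelings of the arms. The strategies in this infimum may be designed for that bandit.

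Garivier and Kaufmann (2016) found the exact equivalent of $\mathcal L$ as $\delta\to0$, and Degenne and Koolen (2019) treated $\varepsilon>0$. These equivalents can miss dominant costs at ordinary risks (Simchowitz et al., 2017). Barrier, Garivier and Kocák (2022) obtained a finite-risk bound with the exact leading constant for Gaussian arms. It holds below a very small, instance-dependent risk, and they left non-Gaussian models and $\varepsilon>0$ open.

A second line of work fixes $\delta$ and gives up constants (Jamieson et al., 2014; Chen et al., 2017). It led to the proof of the gap-entropy conjecture (Aronow et al., 2026; Yao et al., 2026), which determines $\mathcal L$ for Gaussian arms within absolute factors. Neither line says what the sample complexity is at $\delta=0.05$.

In the worst case, Hassidim et al. (2020) obtained the leading constant of $(\varepsilon,\delta)$-correct elimination algorithms for large $K$. The minimax *simple regret* $\mathbb E[\mu_{(1)}-\mu_{\hat a}]$ after $T$ rounds has order $\sqrt{K/T}$ (Audibert and Bubeck, 2009; Bubeck et al., 2011). Its constant is explicit for two arms (Adusumilli, 2022). For $K\ge3$, Kato (2025) characterizes it as the value of a sequential Gaussian game, without a closed form.

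**Contributions.** We let the number of arms grow instead of letting the risk vanish.

- For all $\varepsilon\ge0$ and $\delta\in(0,1)$, we prove that $\mathcal L\ge(1-o(1))KV$, where $V$ is the value of a one-arm stopping problem (Theorem 1).
- A single strategy attains this bound when the best arm is not isolated, under a moment condition on the gaps if $\varepsilon=0$ (Theorem 2). To our knowledge, this is the first exact instance-optimality result for this problem at a fixed risk.
- When $\varepsilon=0$ and the best arm is isolated, the same quantity gives $\mathcal L$ within a factor $1/(1-\delta)$ (Theorem 3).
- We compute the minimax risk for a large class of losses, and attain it without knowing the budget (Theorem 7). For the simple regret it is $\sqrt{K/(eT)}$, with explicit finite-sample bounds (Theorem 8).

Section 2 presents the fixed-confidence strategy and its guarantees. Section 3 studies the optimization problem that defines $V$, and Section 4 treats the worst case. All proofs are in the appendix.

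## 2 The Learn-and-Screen strategy

A *model* is a family $(P_\theta)_{\theta\in\Theta}$ of $1$-sub-Gaussian distributions with means $m(\theta)\in[0,1]$ such that:

- $\Theta$ is a compact metric space, $m$ is continuous, and $\mathrm{KL}(P_\theta,P_{\theta'})$ is finite and continuous on $\Theta^2$;
- every $\theta$ with $m(\theta)<m_{\max}:=\max m$ is a limit of parameters with larger mean.

Unit-variance Gaussians with means in $[0,1]$ form a model. So do Gaussians with unknown variance in $[v_0,1]$, $v_0>0$, and distributions on a finite subset of $[0,1]$ with masses bounded below. A nonparametric example is the set of densities on $[0,1]$ with a given Lipschitz constant and a given positive lower bound.

A sequence of bandits $(\theta_1,\dots,\theta_K)\in\Theta^K$, one for each $K$, *converges to* $(\nu,\mu_*)$ if $\nu_K=\frac1K\sum_a\delta_{\theta_a}$ converges weakly to $\nu$ and $\mu_{(1)}\to\mu_*$.

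### 2.1 Discard Rules

A *discard rule* is a randomized stopping time $\sigma\in\{0,1,\dots,\infty\}$ for the observations of one arm. Let $\mathcal S(x,\delta)$ be the set of rules with $\mathbb P_\theta(\sigma<\infty)\le\delta$ whenever $m(\theta)>x$. Define
$$V(\nu,x,\delta)=\inf_{\sigma\in\mathcal S(x,\delta)}\int\mathbb E_\theta[\sigma]\,d\nu(\theta).\tag{1}$$
We write $V_M$ for the same infimum with $\mathbb E_\theta[\sigma\wedge M]$ in place of $\mathbb E_\theta[\sigma]$.

Such rules are the tests of power one of sequential analysis (Robbins and Siegmund, 1974; Lerche, 1986). Running one test per coordinate is familiar in sparse recovery (Malloy and Nowak, 2014). We show that a general strategy does no better than applying one rule to every arm, and that the best rule can be learned from $o(K)$ observations.

### 2.2 The Strategy

Set $\varphi(\Delta)=\Delta^{-2}\log(e/\Delta)$ on $(0,1]$, with $\varphi=\infty$ on $(-\infty,0]$ and $\varphi=1$ on $(1,\infty)$. We use two known procedures, applied to a set $S$ of arms. Below, $C$ is an absolute constant.

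- **Select**$(S,\eta,\beta)$ returns an arm $b\in S$ and a number $y$ from a finite grid depending only on $\eta$. With probability at least $1-\beta$, $\mu_b\ge\max_{a\in S}\mu_a-\eta$ and $|y-\mu_b|\le\eta$. It uses at most $C|S|\eta^{-2}\log(2/\beta)$ observations. This is Median Elimination (Even-Dar et al., 2006), whose analysis needs only sub-Gaussian tails, followed by a rounded empirical mean.
- **Exact**$(S,\beta)$, for $\beta<0.1$, returns the best arm of $S$ with probability at least $1-\beta$ when that arm is unique. Its expected duration is at most $C\log(1/\beta)\sum_a\varphi(\Delta_a)$, summed over the positive gaps within $S$. This follows from Theorem 1.2 of Aronow et al. (2026), since Gibbs' inequality bounds their entropy term by $\sum_a\Delta_a^{-2}\log(2/\Delta_a)$.

For fixed $M$, the functions $\theta\mapsto\mathbb E_\theta[\sigma\wedge M]$ are equicontinuous (Section 3.2). We can therefore fix a finite set $\mathcal T(x)\subset\mathcal S(x,\delta-3/M)$ whose functions approximate those of all rules in $\mathcal S(x,\delta-3/M)$ within $1/M$, uniformly on $\Theta$. Let $k=\lceil\log K\rceil$.

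> **Algorithm 1: Learn-and-Screen.** Input: $\varepsilon$, $\delta$ and an integer $M>\max(10,3/\delta)$. Every call and every trial uses fresh observations.
>
> 1. *Learn the level.* Choose a uniformly random set $S_0$ of $\lceil K/\sqrt k\rceil$ arms. Let $(b,y)=\mathrm{Select}(S_0,1/M,1/M^2)$ and $\hat x=y+(1-M^{-1/3})\varepsilon-2/M$.
> 2. *Learn the rule.* Try each $\sigma\in\mathcal T(\hat x)$ on $|\mathcal T(\hat x)|^2M^4$ independent uniformly chosen arms. Let $\hat\sigma$ minimize the empirical mean of $\sigma\wedge M$.
> 3. *Screen.* Apply $\hat\sigma$ to every arm, for at most $M$ observations. Let $S$ consist of $b$ and the arms with $\hat\sigma>M$.
> 4. *Decide.* If $\varepsilon>0$, return the arm given by $\mathrm{Select}(S,\varepsilon M^{-1/3},1/M)$. If $\varepsilon=0$, return $\mathrm{Exact}(S,1/M)$; should this call need more than $K$ observations, abandon it and return $\mathrm{Exact}([K],1/M)$.

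### 2.3 Theoretical Results

**Theorem 1 (Lower bound).** *Fix $\varepsilon\ge0$ and $\delta\in(0,1)$. Every sequence of bandits converging to $(\nu,\mu_*)$ satisfies*
$$\liminf_{K\to\infty}\frac{\mathcal L}{K}\ge V(\nu,\mu_*+\varepsilon,\delta).$$

Our main result is that one strategy attains this bound.

**Theorem 2 (Exact optimality at fixed risk).** *Fix a model, $\varepsilon\in[0,1)$ and $\delta\in(0,1)$. Learn-and-Screen is $(\varepsilon,\delta)$-correct for all $K$ and $M$. Moreover, $M=M_K$ can be chosen independently of the bandit so that*
$$\lim_{K\to\infty}\frac{\mathbb E[\tau]}K=\lim_{K\to\infty}\frac{\mathcal L}K=V(\nu,\mu_*+\varepsilon,\delta)<\infty$$
*for every sequence converging to $(\nu,\mu_*)$, with $\mu_*+\varepsilon<m_{\max}$, that satisfies:*

- **(C1)** $\mu_{(k)}\to\mu_*$;
- **(C2)** *if $\varepsilon=0$, then for some $p>2$,* $\ \displaystyle\sup_K\max_{j\le k}\frac1K\sum_{a>j}(\mu_{(j)}-\mu_{(a)})^{-p}<\infty$.

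Some comments on the conditions:

- (C1) asks that about $\log K$ of the $K$ arms be nearly as good as the best. For $\varepsilon>0$, it holds almost surely when the arms are drawn independently from any distribution $\nu$.
- (C2) prevents a few near ties from dominating the cost. Both conditions hold for $\mu_a=\mu_*(1-(a/K)^\alpha)$ with $0<\alpha<1/2$, a benchmark family of Jamieson et al. (2014).
- Neither condition is needed for correctness.

When the best arm is isolated, its mean cannot be learned from a small subsample. The value $V$ still gives the complexity, for instance within about 1% at $\delta=0.01$.

**Theorem 3 (Isolated best arm).** *Let $\varepsilon=0$. If a sequence converges to $(\nu,\mu_*)$ with $\mu_*<m_{\max}$ and $\inf_K(\mu_{(1)}-\mu_{(2)})>0$, then*
$$V(\nu,\mu_*,\delta)\le\liminf\frac{\mathcal L}K\le\limsup\frac{\mathcal L}K\le\frac{V(\nu,\mu_*,\delta)}{1-\delta}.$$

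The strategy behind this last bound is tuned to the bandit, as the definition of $\mathcal L$ allows.

## 3 About the one-arm optimization problem

### 3.1 Bounds for Gaussian Arms

Take $P_\theta=\mathcal N(\theta,1)$, $\Theta=[0,1]$ and $x<1$. Let $\nu$ be concentrated on $[0,x)$, with $H=\int2(x-\theta)^{-2}d\nu<\infty$. Let $\pi$ be the probability measure proportional to $(x-\theta)^{-2}\nu(d\theta)$. Write $I(\sigma)$ for the mutual information between $\theta\sim\pi$ and the data observed up to time $\sigma$.

**Proposition 4.** *Every $\sigma\in\mathcal S(x,\delta)$ of finite cost satisfies*
$$\int\mathbb E_\theta[\sigma]\,d\nu\ge H\big(\log(1/\delta)+I(\sigma)\big).$$
*Conversely, partition $[0,x)$ into intervals with masses $\nu_j$ and right endpoints $\theta_j<x$. With $H_j=2\nu_j(x-\theta_j)^{-2}$ and $\bar H=\sum_jH_j<\infty$,*
$$V(\nu,x,\delta)\le\sum_jH_j\log\frac{\bar H}{\delta H_j}+\sqrt{2\bar H}+1.$$

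If $\nu$ is supported away from $x$, then $V\sim H\log(1/\delta)$ as $\delta\to0$, which is the familiar first-order cost per arm. At fixed $\delta$, the term $I(\sigma)$ plays the role of the gap entropy.

### 3.2 Regularity of $V$

Pinsker's inequality gives
$$|\mathbb P_\theta(\sigma\le n)-\mathbb P_{\theta'}(\sigma\le n)|\le\sqrt{n\,\mathrm{KL}(P_\theta,P_{\theta'})/2}.$$
For fixed $n$, the functions $\theta\mapsto\mathbb P_\theta(\sigma\le n)$ and $\theta\mapsto\mathbb E_\theta[\sigma\wedge n]$ are thus equicontinuous as $\sigma$ ranges over all rules. The next lemma is a form of the compactness theorem of Baxter and Chacon (1977).

**Lemma 5.** *Every sequence of rules $(\sigma^K)$ has a subsequence along which $\mathbb P_\theta(\sigma^K\le n)\to\mathbb P_\theta(\sigma\le n)$ for some rule $\sigma$, for every $n$ and uniformly in $\theta$.*

**Lemma 6.** *Let $\nu_K\to\nu$, $x_K\to x<m_{\max}$, $\delta_K\to\delta\in(0,1)$ and $M_K\to\infty$. Assume that for some $r>1$,*
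$$\sup_K\int\big(M_K\wedge\varphi(x_K-m(\theta))\big)^r d\nu_K(\theta)<\infty.\tag{2}$$
*Then $\limsup V_{M_K}(\nu_K,x_K,\delta_K)\le V(\nu,x,\delta)<\infty$.*

## 4 The worst case and the Capped-Index strategy

We now fix the number $T$ of rounds and study $R_T=\mu_{(1)}-\mu_{\hat a}$. Our lower bounds hold for unit-variance Gaussian arms with means in $[0,1]$. Our upper bounds hold for all $1$-sub-Gaussian arms with arbitrary means. Suprema may be taken over either class.

### 4.1 A Bonus of Order $1/N$

Let $S_a(n)$ be the sum of the first $n$ observations of arm $a$, and consider the index $(S_a(n)+\lambda/2)/n$. For every $z\in\mathbb R$,
$$\mathbb P\big(\exists n\ge1:\ S_a(n)+\lambda/2\le zn\big)\le e^{-\lambda(\mu_a-z)}.\tag{3}$$
This is trivial if $y=\mu_a-z\le0$. Otherwise it is Ville's inequality for the supermartingale $\exp(-2y(S_a(n)-n\mu_a)-2y^2n)$.

Simchi-Levi et al. (2022) used bonuses of order $1/N$ to control the tails of the cumulative regret. We add a cap on the number of draws, so that the search continues after a good arm has been found. We also keep a random subset of arms as candidates, as Hassidim et al. (2020) do. The regret is then negligible if the best arm reaches its cap, and (3) bounds the probability that it does not.

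### 4.2 The Strategy

> **Algorithm 2: Capped-Index.** Input: $\kappa>0$. Let $B=\lceil K^{2/3}\rceil$, $h=\lceil K^{1/6}\rceil$ and $\lambda_s=\kappa\sqrt{s/K}$. Choose a uniformly random set $\Pi$ of $B$ arms. *Audit draws* and *index draws* are recorded separately; $N_a$ and $S_a$ refer to index draws.
>
> 1. Audit each arm once. Then repeat: audit the next arm of $[K]$ and the next arm of $\Pi$, both in cyclic order, and make $h$ index draws.
> 2. At the $s$-th index draw, call $a$ *available* if $N_a<s/B$. Draw an available arm maximizing $(S_a(N_a)+\lambda_s/2)/N_a$, read as $+\infty$ if $N_a=0$.
> 3. To recommend after $t$ index draws, set $(\tilde\mu_a,n_a)=(S_a(N_a)/N_a,\ t/(2B))$ if $N_a\ge t/(2B)$. Otherwise let $\tilde\mu_a$ and $n_a$ be the mean and the number of the audits of $a$. Recommend a maximizer of $\tilde\mu_a-(\log K)/\sqrt{n_a}$.

### 4.3 Theoretical Results

A *loss* is a nonzero, nondecreasing, log-concave function $\ell:[0,\infty)\to[0,\infty)$ with $\ell(0+)=0$ and at most polynomial growth. Examples are $r^p$, $(r-r_0)_+$ and $\mathbb 1\{r>r_0\}$, for $p,r_0>0$.

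**Theorem 7 (Minimax risk).** *For every loss, as $K\to\infty$ and $T/K\to\infty$,*
$$\inf_{\text{strategies}}\ \sup_{\text{bandits}}\ \mathbb E\Big[\ell\big(R_T\sqrt{T/K}\big)\Big]\longrightarrow v(\ell):=\sup_{r>0}\ \ell(r)e^{-r^2/2}.$$
*Capped-Index attains this limit when $\kappa$ is the maximizer of $\ell(r+)e^{-r^2/2}$.*

The loss $\ell(r)=r$ gives $\kappa=1$ and the minimax simple regret $\sqrt{K/(eT)}$. Not knowing $T$ therefore costs nothing to first order. For rewards in $[0,1]$ the minimax simple regret is halved. Indicator losses recover, after rescaling, the constant of Hassidim et al. (2020).

When $T$ is known, a simpler variant gives explicit bounds.

**Theorem 8 (Non-asymptotic bound).** *Let $K\ge2$, $T$ and $n$ be integers with $(K-1)n\ge T$ and $T_1:=T-n-K\ge1$. The minimax simple regret $r^*$ satisfies*
$$(eK)^{-\frac1{K-1}}\sqrt{\frac{K-1}{eT}}\ \le\ r^*\ \le\ \sqrt{\frac K{eT_1}}+2\sqrt{\frac{2\log(2K)}n}+\frac{\sqrt T+K\sqrt{2\log(eT/K)}}{T_1}.$$

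With $n=\lceil T(\log K/K)^{1/3}\rceil$, the relative error is $O\big((\log K/K)^{1/3}+\sqrt{K\log(eT/K)/T}\big)$.

## 5 Conclusion

With many arms, best-arm identification has an exact theory at every risk level, governed by the stopping problem (1). In the worst case the answer has a closed form.

Two questions remain open. Theorem 2 gives no rate in $K$, and its search over a finite set of rules proves attainability without being practical. For an isolated best arm, we have not closed the factor $1/(1-\delta)$, and we do not know whether a single strategy can be exactly optimal.

## Appendix outline

- A. The one-arm problem (Proposition 4, Lemmas 5 and 6)
- B. The lower bound (Theorem 1)
- C. The main result (Theorem 2) and the isolated case (Theorem 3)
- D. The worst case (Theorems 7 and 8)

Observations are read from independent i.i.d. streams drawn in advance, separately for each arm and each use. The letter $C$ denotes constants that do not depend on $K$.

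## A Proofs of the results of Section 3

### A.1 Proof of Proposition 4

Let $Q_\theta$ be the law under $\theta$ of the randomization and the observations up to $\sigma$, and let $\bar Q=\int Q_\theta\,d\pi$. Wald's identity gives $\mathrm{KL}(Q_\theta,Q_x)=(x-\theta)^2\mathbb E_\theta[\sigma]/2$. Hence
$$\int\mathbb E_\theta[\sigma]\,d\nu=H\int\mathrm{KL}(Q_\theta,Q_x)\,d\pi=H\big(I(\sigma)+\mathrm{KL}(\bar Q,Q_x)\big).$$
We have $\bar Q(\sigma<\infty)=1$. By continuity, $Q_x(\sigma\le n)\le\delta$ for all $n$. Data processing then yields $\mathrm{KL}(\bar Q,Q_x)\ge\log(1/\delta)$.

For the upper bound, set $\Delta_j=x-\theta_j$ and $\delta_j=\delta H_j/\bar H$. Stop as soon as one of the walks $\sum_{i\le n}\Delta_j\big((x+\theta_j)/2-X_i\big)$ reaches $\log(1/\delta_j)$. Ville's inequality and a union bound put this rule in $\mathcal S(x,\delta)$.

Under $\theta_j$, walk $j$ has increments $Y\sim\mathcal N(\Delta_j^2/2,\Delta_j^2)$. Gaussian laws have decreasing mean residual life, so the expected overshoot is at most $\mathbb E[Y\mid Y>0]\le\Delta_j^2/2+\Delta_j$. By Wald's identity the expected crossing time is at most $2\Delta_j^{-2}\log(1/\delta_j)+2/\Delta_j+1$. It is no larger under $\theta\le\theta_j$. It remains to sum over $j$ and use $\sum_j2\nu_j/\Delta_j\le\sqrt{2\bar H}$. ∎

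### A.2 Proof of Lemma 5

All the $P_\theta$ are equivalent to a fixed $P_{\theta_0}$. Let $\psi_n^K=\mathbb P(\sigma^K\le n\mid X_1,\dots,X_n)$. By a diagonal argument, along a subsequence each $\psi^K_n$ has a weak-* limit $\psi_n$ in $L^\infty(P_{\theta_0}^{\otimes n})$. The inequalities $0\le\psi_n\le\psi_{n+1}\le1$ pass to the limit almost everywhere.

With $U$ independent and uniform on $(0,1)$, set $\sigma=\inf\{n:U\le\psi_n\}$. Integrating against the density of $P_\theta^{\otimes n}$ gives convergence for each $\theta$. Equicontinuity makes it uniform. ∎

### A.3 Proof of Lemma 6

Let $\rho(x,\beta)$ stop at the first $n\ge1$ at which the empirical mean is below $x-\sqrt{2\log(2n^2/\beta)/n}$. A union bound gives $\rho(x,\beta)\in\mathcal S(x,\beta)$. If $\Delta=x-m(\theta)>0$, then $\mathbb P_\theta(\rho>n)\le e^{-n\Delta^2/8}$ once the square root is at most $\Delta/2$. Thus, for some $C_\beta\ge1$,
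$$\mathbb E_\theta[\rho(x,\beta)]\le C_\beta\,\varphi(x-m(\theta)).$$

For each fixed $M$ the function $M\wedge\varphi$ is uniformly continuous. Passing to the limit in (2), first in $K$ and then in $M$, gives $\int\varphi(x-m)^r\,d\nu<\infty$. So $\rho(x,\delta/2)$ has finite cost under $\nu$, and $V=V(\nu,x,\delta)$ is finite.

Fix $\gamma>0$. Take a nearly optimal rule in (1) and replace it by $\rho(x,\delta/2)$ with a small probability. This gives $\beta>0$ and $\sigma_1\in\mathcal S(x,\delta-3\beta)$ of cost at most $V+\gamma$.

Fix $n$. By continuity and the second assumption on the model, $\mathbb P_\theta(\sigma_1\le n)\le\delta-3\beta$ also when $m(\theta)=x$. The compact set $\{\theta:\mathbb P_\theta(\sigma_1\le n)\ge\delta-2\beta\}$ therefore lies in $\{m<x\}$, and so in $\{m\le x_K\}$ for large $K$.

Let $\sigma^K$ follow $\sigma_1$ for $n$ observations and then, if it has not stopped, run $\rho(x_K,\beta)$ on fresh ones. For large $K$ we have $\sigma^K\in\mathcal S(x_K,\delta-\beta)\subset\mathcal S(x_K,\delta_K)$, and
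$$\mathbb E_\theta[\sigma^K\wedge M_K]\le\mathbb E_\theta[\sigma_1\wedge n]+C_\beta\,\mathbb P_\theta(\sigma_1>n)\big(M_K\wedge\varphi(x_K-m(\theta))\big).$$
Integrate against $\nu_K$. Hölder's inequality, (2), weak convergence and Markov's inequality give
$$\limsup_K V_{M_K}(\nu_K,x_K,\delta_K)\le V+\gamma+C\,C_\beta\Big(\frac{V+\gamma}n\Big)^{1-1/r},$$
with $C$ independent of $n$. Let $n\to\infty$, then $\gamma\to0$. ∎

## B Proof of the lower bound

The difficulty is to extract from a strategy a single rule that accounts for the cost of all the arms. Truncated changes of measure appear in Simchowitz et al. (2017), and Aronow et al. (2026) exchange arms to obtain a common reference law. Here we average over the position of the modified arm, which makes the error vanish and loses no constant factor.

Suppose that along a subsequence there are correct strategies whose average cost, divided by $K$, tends to $v<\infty$. We must show that $V(\nu,\mu_*+\varepsilon,\delta)\le v$. After a uniformly random relabeling, the strategies treat the labels symmetrically and $\mathbb E[\tau]/K\to v$. Here $\mathbb P$ and $\mathbb E$ refer to the given bandit.

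### Step 1: extracting a rule

Let $N_a$ be the total number of draws of arm $a$. Set $\sigma_a=N_a$ if the strategy stops and recommends another arm, and $\sigma_a=\infty$ otherwise.

Given one stream of observations, choose $a\in[K]$ uniformly. Run the strategy with this stream at position $a$, simulating every other arm $b$ from $P_{\theta_b}$, and set $\sigma^K=\sigma_a$. This is a discard rule. If the stream has mean above $\mu_{(1)}+\varepsilon$, then $a$ is the only correct answer. Hence
$$\sigma^K\in\mathcal S(\mu_{(1)}+\varepsilon,\delta).\tag{4}$$

### Step 2: a short modification at a random position cannot be detected

Fix an arm $b$ and an integer $M$. Let $Q'_a$ be the law of the streams and of the strategy's randomization when the first $M$ observations of arm $a$ follow $P_{\theta_b}$ and nothing else changes.

Under $\mathbb P$, the densities $r_a=dQ'_a/d\mathbb P$ are independent and have mean $1$. They satisfy $\mathbb E[r_a\log r_a]\le MD$, where $D$ is the largest divergence in the model. Since $r\log r\ge-1$,
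$$\mathbb E\big[r_a\mathbb 1\{r_a>\sqrt K\}\big]\le\frac{2(MD+1)}{\log K}.$$
Also $\mathrm{Var}(r_a\mathbb 1\{r_a\le\sqrt K\})\le\sqrt K$. Therefore
$$\mathrm{TV}\Big(\mathbb P,\frac1K\sum_aQ'_a\Big)=\mathbb E\Big(1-\frac1K\sum_ar_a\Big)_+\le\frac{2(MD+1)}{\log K}+K^{-1/4}=:d_K.\tag{5}$$

### Step 3: modifying the whole stream

Let $Q_a$ be the law when the whole stream of arm $a$ follows $P_{\theta_b}$. Let $F_a$ be the event that $a$ is the first of the arms $a,b$ to be asked for an $(M+1)$-th observation, and define $F_b$ likewise. The two events coincide if $a=b$.

Under $Q_a$ these arms have the same distribution. Symmetry gives $Q_a(F_a)=Q_a(F_b)$ and $Q_a(\sigma_a>n)=Q_a(\sigma_b>n)$.

Couple $Q_a$ and $Q'_a$ so that the runs agree until arm $a$ is asked for an $(M+1)$-th observation. Then $Q_a(F_b)\le Q'_a(N_b>M)$, and the runs agree entirely outside $F_a\cup F_b$. Thus
$$Q_a(\sigma_a>n)\le Q'_a(\sigma_b>n)+2Q'_a(N_b>M).$$
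Averaging over $a$ and using (5), we obtain
$$\mathbb P_{\theta_b}(\sigma^K>n)\le\mathbb P(\sigma_b>n)+2\mathbb E[N_b]/M+3d_K.$$
Under $\mathbb P$, $\sigma_b=N_b$ for all arms except the recommended one. Summing over $0\le n<n_0$ and averaging over $b$ gives
$$\int\mathbb E_\theta[\sigma^K\wedge n_0]\,d\nu_K\le\Big(1+\frac{2n_0}M\Big)\frac{\mathbb E[\tau]}K+n_0\Big(\frac1K+3d_K\Big).\tag{6}$$

### Step 4: passing to the limit

Let $\sigma$ be given by Lemma 5. By (4), $\mathbb P_\theta(\sigma\le n)\le\delta$ for all $n$ whenever $m(\theta)>\mu_*+\varepsilon$. So $\sigma\in\mathcal S(\mu_*+\varepsilon,\delta)$. In (6), let $K\to\infty$, then $M\to\infty$, then $n_0\to\infty$. We get $\int\mathbb E_\theta[\sigma]\,d\nu\le v$. ∎

## C Proof of the main result

### C.1 Proof of Theorem 2

**Proof outline.** We first check correctness. We then show that learning costs $o(K)$, screening costs at most $KV+o(K)$, and deciding costs $o(K)$. These bounds do not depend on the labeling, so Theorem 1 completes the proof.

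#### Step 1: correctness

Conditionally on phases 1 and 2, if $\mu_{(1)}>\hat x$, a fixed best arm is discarded with probability at most $\delta-3/M$. The at most three calls to Select and Exact violate their guarantees with total probability at most $3/M$. Assume that none of these failures occurs.

If $\mu_{(1)}>\hat x$, a best arm is in $S$ and the output is correct. When $\varepsilon=0$ this is the only case, because $\mu_b\ge y-1/M>\hat x$. If $\varepsilon>0$ and $\mu_{(1)}\le\hat x$, then
$$\mu_{\hat a}\ge\mu_b-\varepsilon M^{-1/3}\ge y-1/M-\varepsilon M^{-1/3}\ge\hat x-\varepsilon\ge\mu_{(1)}-\varepsilon.$$

#### Step 2: the cost of learning

For a given $M$, the level $\hat x$ takes finitely many values. Phases 1 and 2 therefore use at most $c(M)K/\sqrt k$ observations, where $c(M)$ depends only on $M$, $\varepsilon$, $\delta$ and the model. Choose $M=M_K\to\infty$ so slowly that $c(M)/\sqrt k\to0$ and, for large $K$, $M\le k$. These phases then cost $o(K)$.

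#### Step 3: the cost of screening

Let $C_K(\sigma)=\int\mathbb E_\theta[\sigma\wedge M]\,d\nu_K$. Phase 3 has expected cost $K\,\mathbb E[C_K(\hat\sigma)]$.

Each empirical mean of phase 2 is unbiased for $C_K(\sigma)$ and has standard deviation at most $1/(M|\mathcal T(\hat x)|)$. The expected largest error is thus at most $1/M$, and
$$\mathbb E[C_K(\hat\sigma)\mid\hat x]\le V_M(\nu_K,\hat x,\delta-3/M)+3/M.$$

The set $S_0$ misses the $k$ best arms with probability at most $e^{-\sqrt k}$. So, except with probability $e^{-\sqrt k}+M^{-2}$,
$$\hat x\ge x_K:=\mu_{(k)}+(1-M^{-1/3})\varepsilon-4/M.$$
The value $V_M$ is at most $M$ and is nonincreasing in the level. Hence
$$\mathbb E[C_K(\hat\sigma)]\le V_M(\nu_K,x_K,\delta-3/M)+o(1).$$

By (C1), $x_K\to\mu_*+\varepsilon$. We now check (2).

- If $\varepsilon>0$, all means are eventually at most $x_K-\varepsilon/2$, so (2) holds.
- If $\varepsilon=0$, fix $1<r<p/2$, so that $\varphi(\Delta)^r\le C\Delta^{-p}$ on $(0,1]$. For $a>k$ let $g=\mu_{(k)}-\mu_{(a)}$. Either $g\ge8/M$ and $x_K-\mu_{(a)}\ge g/2$, or $M<8/g$. In both cases $M\wedge\varphi(x_K-\mu_{(a)})\le C\varphi(g)$. These arms are controlled by (C2), and the $k$ best arms contribute at most $kM^r/K\to0$.

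Lemma 6 now gives $\limsup\mathbb E[C_K(\hat\sigma)]\le V(\nu,\mu_*+\varepsilon,\delta)<\infty$. Each arm with $\hat\sigma>M$ received $M$ observations, so
$$\mathbb E|S|\le CK/M.\tag{7}$$

#### Step 4: the cost of deciding

If $\varepsilon>0$, (7) bounds the expected cost by $CKM^{-1/3}\log M=o(K)$.

Let $\varepsilon=0$, and let $G$ be the event that $S$ contains one of the $k$ best arms. It holds if $b$ is one of them. Otherwise, when the call of phase 1 succeeds, these $k$ arms all have mean above $\hat x$, and they are screened independently. Thus $\mathbb P(G^c)\le M^{-2}+\delta^k$.

Let $\tau'$ be the duration of $\mathrm{Exact}(S,1/M)$ without interruption. On $G$, Hölder's inequality and (C2) bound the sum of $\varphi$ over the gaps within $S$ by $C|S|^{1-1/r}K^{1/r}$. By Jensen's inequality and (7),
$$\mathbb E[\tau'\wedge K]\le CK\big(M^{-(1-1/r)}\log M+M^{-2}+\delta^k\big).$$
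The second call occurs with probability at most $\mathbb E[\tau'\wedge K]/K$. By (C2), its expected duration is at most $CK\log M$. Phase 4 therefore has expected cost at most $C(\log M)\,\mathbb E[\tau'\wedge K]=o(K)$. ∎

### C.2 Proof of Theorem 3

Only the upper bound remains. Let $w$ be the best mean of the target bandit, and set $V=V(\nu,\mu_*,\delta)$, $\eta=K^{-1/8}$ and $M=\lceil\sqrt K\rceil$. Apply Lemma 6 to the empirical measure of the suboptimal arms. It gives a rule $\sigma\in\mathcal S(w-3\eta,\delta-\eta)$ for which $\sum_a\mathbb E_{\theta_a}[\sigma\wedge M]\le KV+o(K)$, the best arm contributing at most $M$.

Start with $S=\emptyset$ and proceed in stages $j=1,2,\dots$. Apply $\sigma$ to every arm, with at most $M$ fresh observations, and add to $S$ those with $\sigma>M$. If $S\ne\emptyset$, compute
$$(b,y)=\mathrm{Select}(S,\eta,\eta2^{-j-1}),\qquad(b',y')=\mathrm{Select}(S\setminus\{b\},\eta,\eta2^{-j-1}),$$
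with $y'=-\infty$ if $S=\{b\}$. Stop and return $b$ if $y\ge w-\eta$ and $y'\le y-3\eta$.

On any bandit, all calls succeed with probability at least $1-\eta$. In that case a returned arm is best in $S$ and has mean at least $w-2\eta$. An error then requires that the best arm has mean above $w-3\eta$ and was discarded at stage 1. This has probability at most $\delta-\eta$, so the strategy is $(0,\delta)$-correct.

On the target bandit, the smallest gap is at least $5\eta$ for large $K$. A stage then ends the run whenever the best arm survives it and both calls succeed. Conditionally on the screening data of the suboptimal arms for all stages, stage $j$ is thus reached with probability at most $\delta^{j-1}$.

At stage $j$, $|S|$ is at most $1$ plus the number of survivals of suboptimal arms so far, whose expectation is at most $CjK/M$. The cost of the stage is therefore bounded by a function of the same screening data, with expectation at most $KV+o(K)+Cj^2K^{3/4}\log K$. Summing against $\delta^{j-1}$ proves the claim. ∎

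## D Proofs of the results of Section 4

### D.1 Lower bounds

This is the standard change of measure, in the form of Garivier et al. (2019). Let $\mathbb P_0$ correspond to Gaussian arms of mean $0$, and let $\mathbb P_a$ raise the mean of arm $a$ to $\Delta\in(0,1]$. With $\mathrm{kl}$ the binary divergence,
$$\mathrm{kl}\big(\mathbb P_0(\hat a\ne a),\mathbb P_a(\hat a\ne a)\big)\le\mathbb E_0[N_a]\Delta^2/2.$$
Let $\bar e=\frac1K\sum_a\mathbb P_a(\hat a\ne a)$. Convexity gives $\mathrm{kl}(1-1/K,\bar e)\le T\Delta^2/(2K)$. The binary entropy of $1/K$ is at most $\log(eK)/K$, so
$$\bar e\ge\exp\Big(-\frac{T\Delta^2/2+\log(eK)}{K-1}\Big).$$
Taking $\Delta=r\sqrt{K/T}$ proves the lower bound of Theorem 7. Taking $\Delta=\sqrt{(K-1)/T}$ proves that of Theorem 8.

For rewards in $[0,1]$, use Bernoulli means $1/2$ and $1/2+\Delta$, whose divergence is $(2+o(1))\Delta^2$. The matching upper bound follows by doubling the rewards, which makes them $1$-sub-Gaussian.

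### D.2 Upper bound of Theorem 7

Let $t$ be the number of index draws in $T$ rounds, and let $u=\sqrt{K/t}$. We have $t/T\to1$. Fix $\eta\in(0,1/2)$. All statements hold for large $K$ and $T/K$, uniformly over bandits. A *step* means an index draw.

#### Step 1: a good event

Let $q=\mu_{(\lceil\sqrt K\rceil)}$, and call an arm *ordinary* if its mean is at most $q$. No arm receives more than $t/B+1$ index draws, so the other arms receive $o(t)$ in total.

Let $X_s$ be the observation at step $s$. Let $\xi_s$ be $X_s$ minus its mean if the arm drawn is ordinary, and $0$ otherwise. Set $Y=\max_a\sqrt{n_a}\,|\tilde\mu_a-\mu_a|$. Ville's inequality gives
$$\mathbb P\big(\exists n\ge n_0:|S_a(n)/n-\mu_a|\ge y/\sqrt{n_0}\big)\le2e^{-y^2/2}.$$
Adding the audit means, $\mathbb P(Y>y)\le4Ke^{-y^2/2}$.

Let $\mathcal E$ be the event on which:

1. $\Pi$ contains an arm of mean at least $q$, and $Y\le\log K$;
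2. $S_a(n)-n\mu_a\le\sqrt{t/B+1}\,\log K$ for all $a$ and all $n\le t/B+1$;
3. $|\sum_{i\le s}\xi_i|\le\sqrt t\log K$ for all $s\le t$;
4. $-\sum_{s\in J}\xi_s\le2K\sqrt{\log(et/K)}$ for all $J\subset[t]$ with $|J|\le K$.

The condition on $\Pi$ fails with probability at most $e^{-K^{1/6}}$. By the sub-Gaussian maximal inequality, items 2 and 3 fail with total probability at most $(K+2)e^{-(\log K)^2/2}$. Item 4 involves at most $(et/K)^K$ sets, each failing with probability at most $(et/K)^{-2K}$. Hence $\mathbb P(\mathcal E^c)$ decays faster than any power of $K$.

#### Step 2: the largest index must come down

Set $z=q+(\kappa/2+\eta)u$. We claim that on $\mathcal E$, the index drawn at some step $s\in((1-\eta)t,t]$ is at most $z$.

Suppose not. Let $s_0\le(1-\eta)t$ be the last step at which the index drawn is at most $z$, with $s_0=0$ if there is none. Consider an ordinary arm $a$ drawn after step $s_0$. Let $n'$ be its number of draws before step $s_0$, and $n''$ its number of draws before its last draw.

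Its last draw had an index above $z$, so
$$S_a(n'')-zn''\ge-\lambda_t/2.$$
If $s_0=0$, or if $a$ was available at step $s_0$, then
$$S_a(n')-zn'\le-\lambda_{s_0}/2.$$
At most $B$ arms were unavailable at step $s_0$. By item 2, they satisfy the last inequality up to an error $\lambda_t/2+\sqrt{t/B+1}\log K$ each. These errors sum to $o(\sqrt{Kt})=o(ut)$.

Let $I$ be the set of steps in $[s_0,t]$ at which an ordinary arm is drawn, excluding the last draw of each arm. Subtracting the two inequalities and summing over arms,
$$\sum_{s\in I}(X_s-z)\ge-\frac K2(\lambda_t-\lambda_{s_0})-o(ut)\ge-\frac\kappa2u(t-s_0)-o(ut),$$
where we used $\sqrt t-\sqrt{s_0}\le(t-s_0)/\sqrt t$.

On the other hand $|I|\ge t-s_0-o(t)$, and items 3 and 4 give $\sum_{s\in I}\xi_s\le o(ut)$. Therefore
$$\sum_{s\in I}(X_s-z)\le-\Big(\frac\kappa2+\eta\Big)u(t-s_0)+o(ut).$$
The two bounds imply $\eta(t-s_0)\le o(t)$, which contradicts $t-s_0\ge\eta t$.

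#### Step 3: the regret on the good event

Fix a best arm $a^*$. Let $\lambda=\kappa\sqrt{1-\eta}/u$ and $d=(\mu_{(1)}-q)/u$. Let $F$ be the event that $S_{a^*}(n)+\lambda/2\le zn$ for some $n\ge1$. By (3),
$$\mathbb P(F)\le\exp\big(-\kappa\sqrt{1-\eta}\,(d-\kappa/2-\eta)\big).\tag{8}$$
On $\mathcal E\setminus F$, arm $a^*$ must be unavailable at the step found in Step 2. It thus has at least $t/(2B)$ index draws.

Every arm that is in $\Pi$, or that has at least $t/(2B)$ index draws, satisfies $n_a\ge t/(2hB)$. For such an arm, $2(\log K)/\sqrt{n_a}\le\eta u$. When $Y\le\log K$, the recommendation satisfies $\mu_{\hat a}\ge\mu_a-2(\log K)/\sqrt{n_a}$ for every $a$. Apply this to $a^*$ outside $F$, and to the best arm of $\Pi$ on $F$. On $\mathcal E$ we get
$$R_T/u\le\eta+d\,\mathbb 1_F.\tag{9}$$

#### Step 4: the expected loss

Every arm has $n_a\ge t/(2hK)$, so $R_T/u\le\sqrt{2h}\,(2Y+\log K)$ always. By the Cauchy–Schwarz inequality and the polynomial growth of $\ell$, the contribution of $\mathcal E^c$ tends to $0$.

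Since $\sqrt{T/t}\le1+\eta$, (8) and (9) bound the limit superior of the worst-case risk by
$$\ell(2\eta)+\sup_{d\ge0}\ \ell\big((1+\eta)(d+\eta)\big)\,e^{-\kappa\sqrt{1-\eta}\,(d-\kappa/2-\eta)}.\tag{10}$$

The function $\log\ell(r+)$ is concave, and $\kappa$ maximizes $\log\ell(r+)-r^2/2$. So $\kappa$ is a supergradient of $\log\ell(r+)$ at $r=\kappa$, which gives
$$\ell(r)\le v(\ell)\,e^{\kappa r-\kappa^2/2}\qquad\text{for all }r\ge0.\tag{11}$$
By polynomial growth, the terms of the supremum in (10) are below $v(\ell)$ beyond some $d_0$ that does not depend on $\eta$. On $[0,d_0]$, (11) bounds them by $v(\ell)e^{O(\eta)}$. Letting $\eta\to0$ concludes the proof. ∎

### D.3 Upper bound of Theorem 8

Let $\lambda=\sqrt{T_1/K}$ and $c=1/(2\lambda)$. For $T$ rounds, draw the arm with the largest index $(S_a(N_a)+\lambda/2)/N_a$ among those with $N_a<n$, breaking ties by label. An arm is *retired* once it has $n$ draws.

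Let $z$ be the smallest index drawn in the first $T-n$ rounds. Let $I$ consist of these rounds, except the last draw of each arm among them, so that $|I|=T_1$. Recommend the retired arm with the largest empirical mean if this mean is at least $z-c$. Otherwise recommend the arm drawn at a uniformly random round of $I$.

Each excluded draw had an index of at least $z$. Summing over arms, the observations in $I$ have average at least $z-K\lambda/(2T_1)=z-c$.

Let $\hat v$ be the maximum of $z-c$ and the empirical means of the retired arms. Let $Y=\max_a|S_a(n)/n-\mu_a|$, and let $W$ be the positive part of the average noise over $I$. Given the streams, the recommended arm has expected mean at least $\hat v-Y-W$. The noise over $I$ is a martingale sum minus a sum over $K$ rounds, chosen among at most $(eT/K)^K$ sets. The bound on the expected maximum of sub-Gaussian variables therefore gives
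$$\mathbb E[Y]\le\sqrt{\frac{2\log(2K)}n},\qquad\mathbb E[W]\le\frac{\sqrt T+K\sqrt{2\log(eT/K)}}{T_1}.\tag{12}$$

We now treat a best arm $a^*$ separately, in the spirit of the analysis of greedy selection by Li et al. (2023). Run the same rule on the same streams without $a^*$, and let $z_0$ be the smallest index drawn in its first $T-n$ rounds. Then $z_0$ is independent of the stream of $a^*$. In the real run, the draws of the other arms form an initial segment of this reduced run. This has two consequences:

- In each of the first $T-n$ rounds, the index drawn is at least the next index of the reduced run. Hence $z\ge z_0$.
- If $a^*$ is never retired, the other arms receive more than $T-n$ draws. The draw of index $z_0$ then takes place, so the index of $a^*$ is at most $z_0$ at some time.

Let $F$ be the event that $S_{a^*}(j)+\lambda/2\le z_0j$ for some $j\ge1$, and let $D=\mu_{(1)}-z_0+c$. If $a^*$ is retired then $\hat v\ge\mu_{(1)}-Y$. Otherwise $F$ holds and $\hat v\ge z_0-c$. In both cases $\mu_{(1)}-\hat v\le Y+D_+\mathbb 1_F$. Applying (3) conditionally on $z_0$,
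$$\mathbb E[D_+\mathbb 1_F]\le\sup_{y\ge0}\ y\,e^{-\lambda(y-c)}=\frac{e^{\lambda c-1}}\lambda=\sqrt{\frac K{eT_1}}.$$
Thus $\mathbb E[R_T]\le\sqrt{K/(eT_1)}+2\mathbb E[Y]+\mathbb E[W]$, and (12) gives the result. ∎
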